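\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\U}{\mathsf{U}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\suc}{\mathsf{suc}}
\newcommand{\fst}{\mathsf{fst}}
\newcommand{\snd}{\mathsf{snd}}
\newcommand{\prodrec}{\mathsf{prodrec}}
\newcommand{\unitrec}{\mathsf{unitrec}}
\newcommand{\natrec}{\mathsf{natrec}}
\newcommand{\emptyrec}{\mathsf{emptyrec}}
\newcommand{\Prodrec}{\mathsf{Prodrec}}
\newcommand{\Unitrec}{\mathsf{Unitrec}}
\newcommand{\Emptyrec}{\mathsf{Emptyrec}}
\newcommand{\nr}{\mathsf{nr}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\st}{\&}
\newcommand{\wk}{\otimes}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\plug}[1]{\langle #1\rangle}
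\newcommand{\num}[1]{\underline{#1}}
\newcommand{\use}{\blacktriangleright}
\newcommand{\lp}{{\circlearrowleft}}
\newcommand{\dum}{{\lightning}}
\newcommand{\case}[1]{\smallskip\noindent\emph{#1.}}

\title{Soundness of erasure for a graded type theory, proved directly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abel, Danielsson and Eriksson showed that erasure is sound for a graded dependent type theory with a universe and large elimination. A program of natural number type and the code extracted from it reduce to the same numeral, whether that code is run strictly or non-strictly, and even if the program relies on consistent erased postulates. Their proof stacks three logical relations, the first being the Kripke relation used for normalization.

We derive the theorem from the inference rules alone, using one partial function that gives each type a meaning in one fixed context. The proof consists of a closure property and two rule inductions. It has no Kripke worlds and no irrelevance lemmas, and it does not invoke normalization, injectivity of type formers or subject reduction. Weak and strong $\Sigma$- and unit types, erased first components and modes are covered together.
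\end{abstract}

\section{Introduction}

Compilers for dependently typed languages discard much of their input. Types are removed, and so are the proofs and indices that the programmer has marked as erasable. An argument that this is harmless has to cope with several features at once:
\begin{enumerate}
\item \emph{Large elimination:} types are computed, so induction on their syntax is of no use.
\item \emph{Typed equality with $\eta$:} even subject reduction is not elementary.
\item \emph{Postulates:} a program may depend on erased assumptions that have no closed instances.
\item \emph{Strictness:} extracted code may evaluate arguments that the source program ignores.
\end{enumerate}
The main theorem of Abel, Danielsson and Eriksson \cite[Theorems 6.9 and 8.2]{ADE} covers all four. Suppose that $\Delta\vdash t:\Nat$ and that every variable of $\Delta$ has grade $0$ in $t$. Suppose also that $\Delta$ is consistent if erased matches on the empty type are allowed, and empty if erased matches on weak $\Sigma$- or unit types are allowed. Then $t$ and its extraction $t^\bullet$ reduce to the same numeral.

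Their proof has three layers. The first is a Kripke reducibility relation adapted from \cite{AOV}, for which they refer to their Agda development. Its fundamental lemma is used to place every type in a second relation, which supplies an induction principle. The third relation connects source and target terms, and is defined by recursion on derivations of the second.

In this work we replace the three layers by one definition. The simplifications are the following.
\begin{enumerate}
\item We stay in the context $\Delta$ of the program (Section~\ref{sec:meaning}). Kripke quantification serves to apply functions to fresh variables. We never do that, because each syntactic equation we need is supplied by the substitution lemma.
\item The meaning of a type is the value of a partial function, and types are compared by equality of these values. Symmetry, transitivity and conversion for types are then properties of equality, and there are no derivations whose irrelevance must be proved.
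\item Target terms realize source terms \emph{up to judgemental equality}. The induction for erasure (Section~\ref{sec:erasure}) therefore never reduces a source term. The source reduction sequence is recovered once, at the end.
\end{enumerate}
The result, Theorem~\ref{thm:main}, has the full strength of the original, and no lemma of \cite{ADE} is assumed. Section~\ref{sec:related} credits the ideas we build on. Sections~\ref{sec:language} and~\ref{sec:usage} recall the languages, so a reader who knows them can note Theorems~\ref{thm:struct} and~\ref{thm:inherit} and continue with Section~\ref{sec:meaning}.

\section{Relation to earlier work}\label{sec:related}

\subsection{Correctness of erasure}

The closest work is \cite{ADE}. The languages, the extraction function and the theorem are theirs. Our realizability clauses adapt their erasure relation, chiefly by putting judgemental equality where they have source reduction. Danielsson \cite{Dan} extends their method to identity types and quotients, which we do not treat.

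Relations for extraction that respect conversion appear in Letouzey's thesis \cite{Let}, where the relation is expressed inside the type theory, and in the gluing proof of Theocharis and Brady \cite{TB}. The latter works with reduction-free syntax and a target taken modulo equations. It thus concerns equality, whereas the theorem here asserts that particular evaluation strategies terminate. Simulation proofs \cite{Let02,MS} relate reduction steps directly, but to obtain our statement from one of them, termination has to be established separately.

\subsection{Logical relations for typed equality}

Building a relation over typed reduction, with neutral terms and judgemental equality included, follows Abel and Scherer \cite{AS} and Abel, \"Ohman and Vezzosi \cite{AOV}. Adjedj et al.\ \cite{MLC} survey the weakening, irrelevance and validity layers that this method involves.

The interpretation of types as partial equivalence relations by an inductive definition is due to Allen \cite{All}, and its fixed-point formulation to Harper \cite{Har}. Liu, Chan and Weirich \cite{LCW} give a short argument in a similar style for a theory with untyped conversion. That canonicity needs no Kripke structure is well known; see Coquand \cite{Coq}. Carneiro et al.\ \cite{Car} obtain injectivity of type formers without normalization, by a method that deliberately does not yield termination.

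Our contribution is to show that the Allen--Harper construction, carried out over typed reduction in a fixed open context, proves the whole erasure theorem.

\section{The graded language}\label{sec:language}

\subsection{Syntax}

We use named variables. The letters $p,r$ range over grades, $k$ over $\st$ (strong) and $\wk$ (weak), and $Q$ over the binders $\Pi_p$ and $\Sigma_{k,p}$. Terms and elimination frames are
\begin{align*}
t,u,s,A,B,C ::={}& x \mid \U \mid \Nat \mid \bot \mid \top_k \mid Q\,x{:}A.B \mid \lambda^p x.t \mid (t,u)_{k,p} \mid \star_k \mid \zero \mid \suc\,t \mid E\plug t\\
E ::={}& \square\,{}^p u \mid \fst_p\,\square \mid \snd_p\,\square \mid \prodrec_{r,p}\,C\,\square\,u \mid \unitrec_r\,C\,\square\,u\\
&\mid \natrec_{p,r}\,C\,u\,s\,\square \mid \emptyrec_r\,C\,\square
\end{align*}
The motive $C$ binds one variable, except in $\emptyrec$. The branch $u$ of $\prodrec$ and the branch $s$ of $\natrec$ bind $x$ and $y$. Binders and some eliminators carry a further grade $q$ in \cite{ADE}. It plays no part in the proof and is not displayed, and we omit other annotations when the type determines them. The ungraded $\Sigma$-types of \cite[Section~4]{ADE} are the case $p=1$.

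A term is \emph{neutral} if it is a variable or $E\plug t$ with $t$ neutral. It is \emph{canonical} if it is neither a variable nor of the form $E\plug t$. We write $t\sigma$ for substitution, $t[\sigma,a]$ when $\sigma$ is extended by $a$, $t[a]$ when $\sigma$ is the identity, and $\num n$ for $\suc^n\,\zero$.

\subsection{Typing and equality}

The judgements are $\vdash\Gamma$, $\Gamma\vdash A$, $\Gamma\vdash t:A$, $\Gamma\vdash A\equiv B$ and $\Gamma\vdash t\equiv u:A$, with the usual rules for contexts, variables and conversion. The universe $\U$ is a type, its elements are types, and equal elements are equal types. It contains $\Nat$, $\bot$ and $\top_k$. The expression $Q\,x{:}A.B$ is a type if $A$ and $B$ are types, and is in $\U$ if they are in $\U$, where $B$ is checked under $x:A$. The introduction rules, with $\Gamma$ left implicit, are $\star_k:\top_k$, $\zero:\Nat$ and
\[
\frac{t:\Nat}{\suc\,t:\Nat}\qquad
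\frac{x{:}A\vdash t:B}{\lambda^p x.t:\Pi_p\,x{:}A.B}\qquad
\frac{x{:}A\vdash B\quad t:A\quad u:B[t]}{(t,u)_{k,p}:\Sigma_{k,p}\,x{:}A.B}.
\]
The elimination rules are as follows, with every motive required to be a type.
\[
\begin{array}{llll}
E & \text{type of }t & \text{other premises} & \text{type of }E\plug t\\\hline
\square\,{}^p u & \Pi_p\,x{:}A.B & u:A & B[u]\\
\fst_p\,\square & \Sigma_{\st,p}\,x{:}A.B & & A\\
\snd_p\,\square & \Sigma_{\st,p}\,x{:}A.B & & B[\fst\,t]\\
\prodrec_{r,p}\,C\,\square\,u & \Sigma_{\wk,p}\,x{:}A.B & x{:}A,y{:}B\vdash u:C[(x,y)] & C[t]\\
\unitrec_r\,C\,\square\,u & \top_\wk & u:C[\star] & C[t]\\
\natrec_{p,r}\,C\,u\,s\,\square & \Nat & u:C[\zero],\ \ x{:}\Nat,y{:}C[x]\vdash s:C[\suc\,x] & C[t]\\
\emptyrec_r\,C\,\square & \bot & & C
\end{array}
\]
Equality is an equivalence and a congruence.\footnote{It makes no difference whether congruence for $\lambda$ is primitive or derived from $\beta$ and $\eta$.} The $\beta$-rules, under the typing premises of their left-hand sides, are
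\begin{gather*}
(\lambda x.t)\,u\equiv t[u]\qquad \fst\,(t,u)\equiv t\qquad \snd\,(t,u)\equiv u\qquad \prodrec\,C\,(t_1,t_2)\,u\equiv u[t_1,t_2]\\
\unitrec\,C\star u\equiv u\qquad \natrec\,C\,u\,s\,\zero\equiv u\qquad \natrec\,C\,u\,s\,(\suc\,t)\equiv s[t,\natrec\,C\,u\,s\,t].
\end{gather*}
The $\eta$-rules equate two well-typed functions that agree on a fresh variable, two well-typed strong pairs whose projections agree, and any two terms of type $\top_\st$. A context $\Delta$ is \emph{consistent} if there is no $u$ with $\Delta\vdash u:\bot$.

\subsection{Reduction and structural properties}

Typed reduction $\Gamma\vdash t\to t':A$ is generated by the $\beta$-rules read from left to right, by the step from $t\to t'$ to $E\plug t\to E\plug{t'}$ under the typing premises of $E$, and by conversion. By inspection, neutral and canonical terms do not reduce, and a term has at most one reduct, whatever its type. The relation $\to^s$ at type $\Nat$ extends $\to$ by allowing steps under $\suc$.

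We write $\Delta\vdash\sigma\equiv\sigma':\Gamma$ if $\sigma$ and $\sigma'$ are well-typed substitutions and $\Delta\vdash\sigma x\equiv\sigma'x:A\sigma$ for each $x:A$ in $\Gamma$. The following facts are routine (compare \cite{HP}) and do not depend on termination.

\begin{theorem}[Structural properties]\label{thm:struct}\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item Judgements are stable under weakening and well-typed substitution.
\item If $\Delta\vdash\sigma\equiv\sigma':\Gamma$ and $\Gamma\vdash t\equiv t':A$ then $\Delta\vdash t\sigma\equiv t'\sigma':A\sigma$, and likewise for types.
\item The context, types and terms of a derivable judgement are well formed, and reduction is contained in equality.
\item The same judgements are derivable if each typing and equality rule gets these extra premises:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item in a rule about terms, the type in the conclusion is well formed;
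\item each type by which a premise extends the context is well formed;
\item in a $\beta$-rule, the right-hand side has the type in the conclusion.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
Work first in the system with the extra premises. Weakening and then substitution follow by induction on derivations, using (b) to pass under binders. Next, $\Gamma\vdash t:A$ gives $\Delta\vdash t\sigma\equiv t\sigma':A\sigma$, and likewise for types, by an induction that replaces each rule by its congruence rule. Now (3) follows by induction, with the previous fact converting the type of the right-hand side of a congruence. Transitivity then gives (2). Finally, (1)--(3) and inversion of the formation rules derive the extra premises of each rule from its ordinary ones. So each ordinary rule is admissible, which proves (4).
\end{proof}

\section{Usage and extraction}\label{sec:usage}

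\subsection{Usage}

Grades form a semiring with a meet $\wedge$ and an operation $\nr$, and $p\le p'$ means $p=p\wedge p'$. As in \cite{ADE}, the zero is assumed to be \emph{well behaved}. This means that $0\ne1$, that a product of non-zero grades is non-zero, and that each of $q_1+q_2$, $q_1\wedge q_2$ and $\nr^r_p\,q_1\,q_2\,q_3$ is $0$ only if all its arguments $q_i$ are $0$.

A usage context $\gamma$ maps variables to grades, and the operations act pointwise. The context $\mathbf e_x$ is $1$ at $x$ and $0$ elsewhere. The judgement $\gamma\use t$ is generated by subsumption, from $\gamma\use t$ to $\delta\use t$ for $\delta\le\gamma$, and by the table below. A premise written $\gamma\use_p t$ means $\gamma\use t$ if $p\neq0$, and is absent if $p=0$. The predicates $\Prodrec$, $\Unitrec$ and $\Emptyrec$ are parameters of the theory.
\[
\begin{array}{lll}
\text{term} & \text{usage} & \text{premises}\\\hline
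\text{constant, or }Q\,x{:}A.B & \text{any} & \\
x & \mathbf e_x & \\
\lambda^p x.t & \gamma & \gamma,x{:}p\use t\\
t\,{}^p u & \gamma+p\delta & \gamma\use t,\quad \delta\use_p u\\
(t,u)_{\wk,p} & p\gamma+\delta & \gamma\use_p t,\quad \delta\use u\\
(t,u)_{\st,p} & p\gamma\wedge\delta & \gamma\use_p t,\quad \delta\use u\\
\fst_p\,t & \gamma & \gamma\use t,\quad p\ne0\\
\snd_p\,t,\ \ \suc\,t & \gamma & \gamma\use t\\
\prodrec_{r,p}\,C\,t\,u & r\gamma+\delta & \gamma\use_r t,\quad \delta,x{:}rp,y{:}r\use u,\quad \Prodrec\,r\\
\unitrec_r\,C\,t\,u & r\gamma+\delta & \gamma\use_r t,\quad \delta\use u,\quad \Unitrec\,r\\
\natrec_{p,r}\,C\,u\,s\,t & \nr^r_p\,\gamma\,\delta\,\eta & \gamma\use u,\quad \delta,x{:}p,y{:}r\use s,\quad \eta\use t\\
\emptyrec_r\,C\,t & r\gamma & \gamma\use_r t,\quad \Emptyrec\,r
\end{array}
\]
These are the rules of \cite{ADE} with the conditions on types, constants and erased subterms dropped. Every derivation in their system without modes, or in their moded system at mode $1_{\mathsf M}$, thus yields one here. In particular, their side condition on $\fst_p$ excludes $p=0$ at that mode, since $0\le1$ would give $0\wedge1=0$ and hence $1=0$.

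Only the set of variables with non-zero grade, the \emph{support}, matters for erasure. Write $S\use t$ if $\gamma\use t$ for some $\gamma$ whose support is contained in the set $S$.

\begin{theorem}[Inheritance]\label{thm:inherit}
Let $S\use t$. If $t$ is a variable then $t\in S$. Otherwise the side condition in the row for $t$ holds, and $S'\use u$ for each subterm $u$ that has a premise in that row. Here $S'$ is $S$ together with the variables bound in $u$ at a non-zero grade.
\end{theorem}
\begin{proof}
The derivation ends with the rule for $t$ followed by subsumptions. These can only enlarge the support, since $\delta\le\gamma$ and $\delta(x)=0$ give $\delta(x)\wedge\gamma(x)=0$. As the zero is well behaved, the support of $\mathbf e_x$ contains $x$, and the support of the usage in each row contains the supports of those of $\gamma,\delta,\eta$ whose premises are present.
\end{proof}

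\subsection{Extraction}

The target is the untyped calculus with variables, $\lambda$, pairs, $\star$, $\zero$, $\suc$, a dummy $\dum$, and the eliminators other than $\emptyrec$, without grades or motives. Its \emph{values} are $\lambda x.v$, $(v,w)$, $\star$, $\zero$, $\suc\,v$ and $\dum$. In the \emph{non-strict} semantics, $\to$ is generated by the $\beta$-rules and by reduction inside frames. The \emph{strict} semantics contracts $(\lambda x.v)\,w$ only if $w$ is a value, and adds $v\,w\to v\,w'$ when $v$ is a value and $w\to w'$. The relation $\to^s$ also reduces under $\suc$ in the non-strict semantics, and equals $\to$ in the strict one. All these relations are deterministic, and values have no $\to$-reduct.

Let $\lp$ be $(\lambda x.x\,x)(\lambda x.x\,x)$ and let $\omega$ be any non-zero grade. Where two results are given below, the first is for the non-strict semantics and the second for the strict one. The types $\U$, $\Nat$, $\bot$, $\top_k$ and $Q\,x{:}A.B$ extract to $\lp\mid\dum$. Variables, $\zero$ and $\star_k$ extract to their target counterparts. The other cases are:
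\begin{align*}
(\lambda^0x.t)^\bullet&=t^\bullet[\lp]\ \mid\ \lambda x.t^\bullet & (\lambda^\omega x.t)^\bullet&=\lambda x.t^\bullet\\
(t\,{}^0u)^\bullet&=t^\bullet\ \mid\ t^\bullet\,\dum & (t\,{}^\omega u)^\bullet&=t^\bullet\,u^\bullet\\
(t,u)_{k,0}^\bullet&=u^\bullet & (t,u)_{k,\omega}^\bullet&=(t^\bullet,u^\bullet)\ \mid\ (\lambda x.\lambda y.(x,y))\,t^\bullet\,u^\bullet\\
(\fst_0\,t)^\bullet&=\lp & (\fst_\omega\,t)^\bullet&=\fst\,t^\bullet\\
(\snd_0\,t)^\bullet&=t^\bullet & (\snd_\omega\,t)^\bullet&=\snd\,t^\bullet\\
(\prodrec_{0,p}\,C\,t\,u)^\bullet&=u^\bullet[\lp,\lp] & (\prodrec_{\omega,\omega}\,C\,t\,u)^\bullet&=\prodrec\,t^\bullet\,u^\bullet\\
(\prodrec_{\omega,0}\,C\,t\,u)^\bullet&=(\lambda y.u^\bullet[\lp/x])\,t^\bullet & (\natrec_{p,r}\,C\,u\,s\,t)^\bullet&=\natrec\,u^\bullet\,s^\bullet\,t^\bullet\\
(\unitrec_0\,C\,t\,u)^\bullet&=u^\bullet & (\unitrec_\omega\,C\,t\,u)^\bullet&=\unitrec\,t^\bullet\,u^\bullet\\
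(\emptyrec_r\,C\,t)^\bullet&=\lp & (\suc\,t)^\bullet&=\suc\,t^\bullet\ \mid\ (\lambda x.\suc\,x)\,t^\bullet
\end{align*}
Two abbreviations let us treat both semantics together. In the non-strict one, every term is \emph{ready} and $v^\circ$ is $v$. In the strict one, a term is \emph{ready} if it reduces to a value, and $v^\circ$ is $v\,\dum$.

\section{The meaning of a type}\label{sec:meaning}

Fix one of the two semantics and a well-formed context $\Delta$, which need not be consistent. From now on, a source judgement written without a context is a judgement in $\Delta$.

The meaning $\den T$ of a type will be a pair $({\approx_T},{\Vdash_T})$. The first component relates source terms to source terms, and serves to show that meanings respect conversion. The second relates source terms to target terms, and we read $a\Vdash_Tv$ as ``$v$ realizes $a$''. An equation between meanings always asserts that both sides are defined.

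The types $\bot$, $\top_\wk$, $\Sigma_{\wk,p}$ and $\Nat$, which we call \emph{positive}, share one construction. For a set $P$ of pairs of canonical terms, let $\Cl_T(P)$ relate $a$ and $b$ if
\[
a\to^*a_0:T,\qquad b\to^*b_0:T,\qquad a_0\equiv b_0:T,
\]
where either $a_0$ and $b_0$ are both neutral or $(a_0,b_0)\in P$.

\begin{definition}[Meaning]\label{def:meaning}
We define partial functions $\den-_0$ and then $\den-_1$, each as the least one closed under these clauses.
\begin{itemize}[nosep]
\item If $T\to T':\U$ and $T'$ has a meaning, then $T$ has the same meaning.
\item The types $\Nat$, $\bot$ and $\top_k$ and all well-formed neutral types have meanings. So does $\U$, but only under $\den-_1$.
\item A well-formed type $Q\,x{:}A.B$ has a meaning if $A$ has one and $\den{B[c]}=\den{B[c']}$ whenever $c\approx_Ac'$.
\end{itemize}
In the last two clauses, $a\approx_Tb$ is defined by cases on $T$:
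\begin{itemize}[nosep]
\item $T$ neutral or $\top_\st$: $a\equiv b:T$.
\item $\U$: $a\equiv b:\U$ and $\den a_0=\den b_0$.
\item $\Pi_p\,x{:}A.B$: $a\equiv b:T$, and $a\,c\approx_{B[c]}b\,c'$ whenever $c\approx_Ac'$.
\item $\Sigma_{\st,p}\,x{:}A.B$: $a\equiv b:T$, $\fst\,a\approx_A\fst\,b$ and $\snd\,a\approx_{B[\fst\,a]}\snd\,b$.
\item $T$ positive: $(a,b)\in\Cl_T(P)$. For $\bot$, $P$ is empty, and for $\top_\wk$ it relates $\star$ to $\star$. For $\Sigma_{\wk,p}\,x{:}A.B$ it relates $(a_1,a_2)$ to $(b_1,b_2)$ when $a_1\approx_Ab_1$ and $a_2\approx_{B[a_1]}b_2$. For $\Nat$ it relates $\zero$ to $\zero$, and $\suc\,m$ to $\suc\,m'$ when $m\approx_\Nat m'$; we take the least solution.
\end{itemize}
Further, $a\Vdash_Tv$ holds if $a:T$, the term $v$ is ready, and the condition for $T$ is met:
\begin{itemize}[nosep]
\item $T$ neutral, $\top_\st$ or $\U$: no condition.
\item $\bot$: the condition is false.
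\item $\top_\wk$: $a\equiv\star:T$ and $v\to^*\star$.
\item $\Nat$: $a\equiv\num n:\Nat$ and $v\to^{s*}\num n$, for some $n$.
\item $\Pi_p\,x{:}A.B$: for every $c$ with $c\approx_Ac$,
\begin{itemize}[nosep]
\item if $p=0$ then $a\,c\Vdash_{B[c]}v^\circ$, and
\item if $p\ne0$ then $a\,c\Vdash_{B[c]}v\,w$ whenever $c\Vdash_Aw$.
\end{itemize}
\item $\Sigma_{k,p}\,x{:}A.B$: $a\equiv(a_1,a_2):T$ for some $a_1,a_2$ such that $a_1\approx_Aa_1$, and
\begin{itemize}[nosep]
\item if $p=0$ then $a_2\Vdash_{B[a_1]}v$, and
\item if $p\ne0$ then $v\to^*(v_1,v_2)$ with $a_1\Vdash_Av_1$ and $a_2\Vdash_{B[a_1]}v_2$.
\end{itemize}
\end{itemize}
\end{definition}

At most one clause applies to a given $T$, because reduction is deterministic and does not apply to neutral or canonical terms. A clause consults only meanings that it requires to be defined, so defining further meanings does not change its result. The clauses therefore form a monotone operator on partial functions ordered by extension. Its least fixed point is reached by transfinite iteration, and we can argue by induction on the stage at which a type receives its meaning. The function $\den-_1$ extends $\den-_0$, and we write it as $\den-$.

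The meaning of $Q\,x{:}A.B$ depends only on $Q$, on the type up to $\equiv$, on $\den A$, and on the family $c\mapsto\den{B[c]}$. We never need to recover these data from the meaning, so no injectivity property is involved.

\begin{theorem}[Closure]\label{thm:closure}
Let $\den T$ be defined.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item The relation $\approx_T$ is symmetric and transitive, and $a\approx_Tb$ implies $a\equiv b:T$.
\item If $a\to a':T$ and $a'\approx_Tb$ then $a\approx_Tb$.
\item If $a$ and $b$ are neutral and $a\equiv b:T$ then $a\approx_Tb$.
\item If $a\equiv a':T$ and $v\to^*v'$, then $a\Vdash_Tv$ iff $a'\Vdash_Tv'$.
\end{enumerate}
\end{theorem}
\begin{proof}
By induction on the stage of $T$. If $T\to T':\U$ then $T\equiv T'$, and the claims transfer from $T'$ by conversion. Otherwise, consider (i)--(iii) first. They are immediate for neutral types and $\top_\st$. For $\U$, (i) is immediate, (ii) is the first clause for $\den-_0$, and (iii) holds because equal neutral types have the same meaning.

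For a positive type, (ii) and (iii) are built into $\Cl_T$. A term reduces to at most one neutral or canonical term, so $\Cl_T(P)$ inherits symmetry and transitivity from $P$. For $\Sigma_{\wk,p}$, the set $P$ has these properties by the induction hypothesis, as $\den{B[-]}$ is constant on $\approx_A$-classes. For $\Nat$, use an inner induction on $\approx_\Nat$.

For $\Pi_p$ and $\Sigma_{\st,p}$, (i) follows in the same way from the induction hypothesis and the constancy of $\den{B[-]}$. For (ii) and (iii), note that applications and projections preserve reduction steps, neutrality and equality. Apply the induction hypothesis to the results, taking $\fst$ before $\snd$.

For (iv), determinism shows that $v$ is ready, or reduces to a given value or numeral, exactly when the same holds of $v'$. The conditions on $a$ are stated up to $\equiv$, except at $\Pi_p$. What remains is $\Sigma_{k,0}$, where the induction hypothesis applies directly, and $\Pi_p$, where it applies because $a\,c\equiv a'\,c$, $v\,w\to^*v'\,w$ and $v^\circ\to^*v'^\circ$.
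\end{proof}

We now show that every type has a meaning. Write $\sigma\approx\sigma':\Gamma$ if
\[
\den{A\sigma}=\den{A\sigma'}\quad\text{and}\quad\sigma x\approx_{A\sigma}\sigma'x\qquad\text{for each }x:A\text{ in }\Gamma.
\]
By (i), this relation is symmetric and transitive and implies $\Delta\vdash\sigma\equiv\sigma':\Gamma$.

\begin{theorem}[Equality is respected]\label{thm:equality}
Let $\sigma\approx\sigma':\Gamma$.
\begin{itemize}[nosep]
\item If $\Gamma\vdash A\equiv A'$ then $\den{A\sigma}=\den{A'\sigma'}$.
\item If $\Gamma\vdash t\equiv t':T$ then $\den{T\sigma}=\den{T\sigma'}$ and $t\sigma\approx_{T\sigma}t'\sigma'$.
\end{itemize}
The same holds for $\Gamma\vdash A$ and $\Gamma\vdash t:T$, with $A'=A$ and $t'=t$.
\end{theorem}
\begin{proof}
By induction on derivations with the extra premises of Theorem~\ref{thm:struct}, for all $\sigma$ and $\sigma'$. The equation $\den{T\sigma}=\den{T\sigma'}$ is the induction hypothesis for premise~(a). Premise~(b) ensures that, when a rule extends $\Gamma$ by $x:A$, any $c\approx_{A\sigma}c'$ gives $(\sigma,c)\approx(\sigma',c'):\Gamma,x{:}A$; the same goes for a second binder. The syntactic typings and equations that we need come from Theorem~\ref{thm:struct}, by substituting $\sigma\equiv\sigma'$ into the rule at hand and converting. We leave them implicit. A typing rule is treated as its congruence rule with both sides the same. To \emph{expand} is to apply Theorem~\ref{thm:closure}(ii), on either side.

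\case{General rules}
Variables hold by assumption, and reflexivity by the hypothesis for its premise. For symmetry, use the hypothesis at $(\sigma',\sigma)$. For transitivity, use the two hypotheses at $(\sigma,\sigma)$ and $(\sigma,\sigma')$. For conversion, the hypothesis at $(\sigma,\sigma)$ shows that the two types have the same meaning. The passage from elements of $\U$ to types holds because $\den-$ extends $\den-_0$.

\case{Type formers}
The constants are immediate. For $Q\,x{:}A.B\equiv Q\,x{:}A'.B'$, the hypotheses give $\den{A\sigma}=\den{A'\sigma'}$, and $\den{B[\sigma,c]}=\den{B'[\sigma',c']}$ for all $c\approx_{A\sigma}c'$. Using this also at $(c,c)$ and $(c',c')$ shows that the two families coincide and are constant on classes. So the two types have the same meaning. For the rule in $\U$, read $\den-_0$ for $\den-$.

\case{$\beta$-rules}
Let the rule be $t\equiv t':T$. The hypothesis for premise~(c) gives $t'\sigma\approx t'\sigma'$. Since $t\sigma\to t'\sigma:T\sigma$, we can expand.

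\case{$\eta$-rules, application and projections}
These restate the definitions of $\approx$ at $\Pi_p$, $\Sigma_{\st,p}$ and $\top_\st$. In the $\eta$-rule for functions, use the hypothesis at $(\sigma,c)$ and $(\sigma',c')$.

\case{Introductions}
Weak pairs, $\star_k$, $\zero$ and $\suc$ hold by definition. For $\lambda x.t\equiv\lambda x.t'$ and $c\approx_{A\sigma}c'$, the hypothesis gives $t[\sigma,c]\approx t'[\sigma',c']$, and we expand both sides. For strong pairs $(t,u)\equiv(t',u')$, expansion relates the two first projections to $t\sigma$ and to each other. Hence $\den{B[\sigma,\fst\,(t\sigma,u\sigma)]}=\den{B[\sigma,t\sigma]}$, and expanding $u\sigma\approx u'\sigma'$ relates the second projections.

\case{Eliminators of positive types}
Let $E$ be the left frame under $\sigma$, let $E'$ be the right frame under $\sigma'$, and let $D$ be the type of the scrutinee under $\sigma$. By the hypothesis for the motive, $\den{C[\sigma,a]}$ depends only on the $\approx_D$-class of $a$. (For $\emptyrec$ it does not depend on $a$.) Given the hypothesis for the scrutinee, it suffices to prove that
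\[
a\approx_Da'\quad\text{implies}\quad E\plug a\approx_{C[\sigma,a]}E'\plug{a'}.
\]
When $D=\Nat$ we do so by an inner induction on $a\approx_\Nat a'$. Let $a\to^*a_0$ and $a'\to^*a_0'$ as in the definition of $\Cl_D$. Then $a\approx_Da_0$, $E\plug a\to^*E\plug{a_0}$ and $E'\plug{a'}\to^*E'\plug{a_0'}$. By expansion it is enough to relate $E\plug{a_0}$ and $E'\plug{a_0'}$ at $C[\sigma,a_0]$.

If $a_0$ and $a_0'$ are neutral, so are these two terms, and Theorem~\ref{thm:closure}(iii) applies. Otherwise $a_0$ and $a_0'$ have the same constructor and related arguments, and both terms take a $\beta$-step into the corresponding branch. Apply the hypothesis for that branch, with $\sigma$ and $\sigma'$ extended by the arguments, and expand. For $\suc\,m$ and $\suc\,m'$ the substitutions are extended also by $E\plug m$ and $E'\plug{m'}$, which are related by the inner induction hypothesis.
\end{proof}

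The next theorem records all that we need of $\approx$.

\begin{theorem}[Invariance]\label{thm:invariance}\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item Every type in $\Delta$ has a meaning, equal types have the same meaning, and $a\approx_Tb$ iff $a\equiv b:T$.
\item If $a\equiv\num n:\Nat$ then $a\to^{s*}\num n:\Nat$.
\item If $\Delta$ is empty, every term of type $\top_\wk$ equals $\star$, and every term of type $\Sigma_{\wk,p}\,x{:}A.B$ equals a pair $(a_1,a_2)$ with $a_1:A$ and $a_2:B[a_1]$.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $\mathsf{id}\approx\mathsf{id}:\Delta'$ for each prefix $\Delta'$ of $\Delta$, by induction on its length. Indeed, the type of the next variable has a meaning by Theorem~\ref{thm:equality}, and the variable is related to itself by Theorem~\ref{thm:closure}(iii). Now (1) follows from Theorem~\ref{thm:equality} at the identity and Theorem~\ref{thm:closure}(i).

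For (2), use induction on $n$. We have $a\approx_\Nat\num n$, and $\num n$ is canonical. So either $n=0$ and $a\to^*\zero$, or $a\to^*\suc\,a'$ with $a'\equiv\num{n-1}$. For (3), unfold $a\approx a$ and note that there are no neutral terms in the empty context.
\end{proof}

\section{Soundness of erasure}\label{sec:erasure}

By Theorem~\ref{thm:invariance}(1), the conditions $c\approx_Ac$ and $a_1\approx_Aa_1$ in the clauses for $\Vdash$ just say that these terms have type $A$. By that theorem and Theorem~\ref{thm:closure}(iv), a claim $a\Vdash_Tv$ is unaffected if we replace $a$ or $T$ by something judgementally equal, or $v$ by a reduct. We make such replacements silently. One more observation takes care of call-by-value:
\begin{equation}\label{eq:beta}
\text{if }c\Vdash_Aw,\text{ then }(\lambda x.v)\,w\to^*v[w']\text{ for some }w'\text{ with }c\Vdash_Aw'.\tag{$*$}
\end{equation}
In the non-strict semantics take $w'=w$. In the strict one take the value of $w$, which exists because $w$ is ready.

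We now impose the hypotheses on $\Delta$:
\begin{enumerate}[label=(H\arabic*),nosep,leftmargin=4em]
\item $\Delta$ is empty, or both $\Prodrec\,0$ and $\Unitrec\,0$ are false;
\item $\Delta$ is consistent, or $\Emptyrec\,0$ is false.
\end{enumerate}

\begin{theorem}[Extraction realizes]\label{thm:realize}
Assume \textup{(H1)} and \textup{(H2)}. Let $\Gamma\vdash e:T$, $S\use e$ and $\Delta\vdash\sigma:\Gamma$. Let $\tau$ be a target substitution such that $\sigma x\Vdash_{A\sigma}\tau x$ for each $x:A$ in $\Gamma$ with $x\in S$. Then $e\sigma\Vdash_{T\sigma}e^\bullet\tau$.
\end{theorem}
\begin{proof}
By induction on the typing derivation. By Theorem~\ref{thm:inherit}, the induction hypothesis applies to each subterm that has a usage premise, once we supply well-typed terms for its bound variables and realizers for those of non-zero grade. Subterms are named as in the usage table.

\case{Variables, conversion and constants}
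A variable lies in $S$. Conversion does not change the meaning of the type. A type former extracts to a ready term, which is all that $\U$ requires. The cases $\star_k$ and $\zero$ are immediate.

\case{Functions}
The case $t\,{}^pu$ is the clause for $\Pi_p$ at $c=u\sigma$. For $e=\lambda^px.t$, the term $v=e^\bullet\tau$ is ready, and $e\sigma\,c\equiv t[\sigma,c]$ for every $c:A\sigma$. If $p\ne0$ and $c\Vdash w$, then $v\,w\to^*t^\bullet[\tau,w']$ with $c\Vdash w'$ by \eqref{eq:beta}, and the hypothesis for $t$ applies. If $p=0$, then $v^\circ$ either is $t^\bullet[\tau,\lp]$ or reduces to $t^\bullet[\tau,\dum]$. The hypothesis applies again, since $x$ needs no realizer.

\case{Pairs}
If $p=0$ then $e^\bullet\tau=u^\bullet\tau$, which realizes $u\sigma$. If $p\ne0$ then both components are realized, and $e^\bullet\tau$ reduces to a pair of realizers. In the strict semantics this takes two uses of \eqref{eq:beta}.

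\case{Projections, and $\prodrec$ with $r\ne0$}
The hypothesis for $t$ gives $t\sigma\equiv(a_1,a_2)$. So $e\sigma$ equals $a_1$, $a_2$ or $u[\sigma,a_1,a_2]$, respectively. If $p\ne0$ then $t^\bullet\tau\to^*(v_1,v_2)$ with $a_i\Vdash v_i$. Accordingly $e^\bullet\tau$ reduces to $v_1$, $v_2$ or $u^\bullet[\tau,v_1,v_2]$, and the last is covered by the hypothesis for $u$.

If $p=0$ then $a_2\Vdash t^\bullet\tau$. This settles $\snd$, and $\fst$ is excluded by its side condition. For $\prodrec$, \eqref{eq:beta} gives $e^\bullet\tau\to^*u^\bullet[\tau,\lp,w']$ with $a_2\Vdash w'$. The hypothesis for $u$ applies, as $x$ has grade $rp=0$.

\case{$\unitrec$ with $r\ne0$}
We have $t\sigma\equiv\star$ and $t^\bullet\tau\to^*\star$. So $e\sigma\equiv u\sigma$ and $e^\bullet\tau\to^*u^\bullet\tau$, and the hypothesis for $u$ applies.

\case{$\prodrec$ and $\unitrec$ with $r=0$}
The side condition and (H1) make $\Delta$ empty. By Theorem~\ref{thm:invariance}(3), $t\sigma$ equals $(a_1,a_2)$ or $\star$, so $e\sigma$ equals $u[\sigma,a_1,a_2]$ or $u\sigma$. The term $e^\bullet\tau$ is $u^\bullet[\tau,\lp,\lp]$ or $u^\bullet\tau$. The hypothesis for $u$ applies, as its bound variables have grade $0$.

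\case{Natural numbers}
For both $\suc\,t$ and $\natrec\,C\,u\,s\,t$, the hypothesis for $t$ gives $n$ with $t\sigma\equiv\num n$ and $t^\bullet\tau\to^{s*}\num n$. For $\suc$ it follows that $e^\bullet\tau\to^{s*}\num{n+1}$ in either semantics, since $\num n$ is a value.

For $\natrec$, let $E$ be the source frame under $\sigma$ and let $F=\natrec\,(u^\bullet\tau)\,(s^\bullet\tau)\,\square$. It suffices to show, by an inner induction on $n$, that
\[
v\to^{s*}\num n\quad\text{implies}\quad E\plug{\num n}\Vdash_{C[\sigma,\num n]}F\plug v.
\]
At $0$ we have $v\to^*\zero$, so $F\plug v\to^*u^\bullet\tau$, while $E\plug\zero\equiv u\sigma$. Use the hypothesis for $u$. At $n+1$ we have $v\to^*\suc\,w$ for some $w$ with $w\to^{s*}\num n$. Hence
\[
E\plug{\num{n+1}}\equiv s[\sigma,\num n,E\plug{\num n}]\qquad\text{and}\qquad F\plug v\to^*s^\bullet[\tau,w,F\plug w].
\]
Here $\num n\Vdash_\Nat w$, and $E\plug{\num n}\Vdash F\plug w$ by the inner hypothesis. Use the hypothesis for $s$.

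\case{The empty type}
The case $\emptyrec_r\,C\,t$ cannot occur. If $r\ne0$, the hypothesis for $t$ gives a realizer at $\bot$, and there is none. If $r=0$, then $\Emptyrec\,0$ holds and $\Delta\vdash t\sigma:\bot$, contrary to (H2).
\end{proof}

Taking the identity substitution gives the theorem of \cite{ADE}. As explained in Section~\ref{sec:usage}, its usage assumption holds whenever $\mathbf0\use t$ or $\mathbf0\use^{1_{\mathsf M}}t$ holds in their systems.

\begin{theorem}[Soundness of erasure]\label{thm:main}
Let the grades have a well-behaved zero, and let $\Delta$ satisfy \textup{(H1)} and \textup{(H2)}. If $\Delta\vdash t:\Nat$ and $\mathbf0\use t$, then, for either target semantics, there is a natural number $n$ with
\[
\Delta\vdash t\to^{s*}\num n:\Nat\qquad\text{and}\qquad t^\bullet\to^{s*}\num n.
\]
\end{theorem}
\begin{proof}
Theorem~\ref{thm:realize}, with $\Gamma=\Delta$, $S=\emptyset$ and identity substitutions, gives $t\Vdash_\Nat t^\bullet$. So $t\equiv\num n:\Nat$ and $t^\bullet\to^{s*}\num n$ for some $n$. Theorem~\ref{thm:invariance}(2) turns the equation into a reduction.
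\end{proof}

\section{Discussion}

The termination argument that the theorem requires is contained in Theorem~\ref{thm:equality}. It is short because each family of rules is handled once. All $\beta$-rules are one expansion step, all $\eta$-rules restate a definition, and the four positive eliminators share one case. The Kripke relation of \cite{ADE} does more: it also yields decidability of equality, which requires working under binders and which we do not obtain. The present proof shows that erasure does not depend on that extra strength.

The assumptions of the theorem are used in few places. The well-behaved zero is needed only to pass to supports, and the recursion laws for $\nr$ are not needed at all. Each of (H1) and (H2) is used in a single case of Theorem~\ref{thm:realize}. The choice of target semantics enters only through readiness, $v^\circ$, observation \eqref{eq:beta} and the extraction of $\suc$.

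\section{Conclusions}

We have proved soundness of erasure for the graded type theory of Abel, Danielsson and Eriksson, including its extensions, from one interpretation of types in the context of the program. Two questions remain:
\begin{itemize}
\item Our proof is carried out in ordinary set theory and, unlike theirs, has not been machine-checked. A constructive formalization would presumably present $\den-$ as an inductive relation and prove it functional.
\item They conjecture that extracted programs still compute correctly in non-empty contexts when erased matches on weak $\Sigma$-types are allowed. Our argument does not settle this, since a neutral scrutinee need not be equal to a pair.
\end{itemize}

\end{document}
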